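\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\te}{\tilde{e}}
\newcommand{\tg}{\tilde{g}}
\newcommand{\tC}{\tilde{C}}
\newcommand{\tD}{\tilde{D}}
\newcommand{\tH}{\tilde{H}}
\newcommand{\tP}{\tilde{P}}
\newcommand{\tQ}{\tilde{Q}}
\newcommand{\tT}{\tilde{T}}
\newcommand{\pl}{\partial}
\newcommand{\lb}{\lambda}
\newcommand{\result}[2]{\medskip\noindent{\bf Theorem #1.} {\em #2}\medskip}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf GEOMETRIC DUALITY WITHOUT THE}\\[2ex]
{\Large\bf KILLING-YANO HYPOTHESIS}\\[5ex]
{\small\bf Abstract}
\end{center}

\noindent
{\small
The duality between a metric and a Killing tensor is known to extend to spinning
spaces if the Killing tensor is the square of a Killing-Yano tensor. We show that
the Killing-Yano equation need not be assumed. In any dimension and signature, an
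anti-symmetric tensor with distinct eigenvalues obeys this equation for a unique
torsion if and only if its square is a Killing tensor. In four dimensions the
classical and quantum anomalies then vanish identically, and the existence of dual
spinning spaces is decided by the algebraic type of the Killing tensor. This fails
in every even dimension $d \geq 6$. Applications include a dual of Kerr-Newman which
is regular on the whole exterior, and spinning duals built from the Runge-Lenz
tensors of Taub-NUT.}

\section{Introduction}\label{S1}

A constant of motion of a point particle need not survive when the particle is
given a spin, or when it is quantized. Constants associated with isometries always
do. For those associated with Killing tensors, the known way to guarantee it is to
find an anti-symmetric square root which satisfies the Killing-Yano equation. Such
a root generates a new world-line supersymmetry \cite{GRvH,Tan} and a symmetry of
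the Dirac operator \cite{CM}.

Rietdijk and van Holten \cite{RvH} observed that an invertible second-rank Killing
tensor is itself an inverse metric, which has the original one as a Killing tensor.
They extended this duality to spinning spaces with torsion, under the hypothesis
that a Killing-Yano square root is given. The spinning duality thus appears to be
much more special than the bosonic one. In particular, they concluded that the
Runge-Lenz tensors of Taub-NUT have bosonic duals only.

Later work has added further conditions. De Jonghe, Peeters and Sfetsos \cite{DPS}
found that in the presence of torsion the Killing-Yano equation must be
supplemented by the vanishing of a four-fermion term. Houri, Kubiz\v{n}\'ak, Warnick
and Yasui \cite{H1} found a second obstruction at the level of the Dirac operator.
These classical and quantum anomalies are absent if the original torsion vanishes,
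and the quantum duality for that case was worked out by Peeters and Waldron
\cite{PW}. With torsion they have been examined for particular backgrounds
\cite{H2,Chow}. As to the square root itself, without torsion its existence imposes
both algebraic and differential conditions on the Killing tensor \cite{Col,FS}.
Whether a suitable torsion can remove such conditions was asked in sect.\ 2.3 of
\cite{H2}. Large families of metrics with Killing-Yano tensors and torsion were
constructed in \cite{H3}, assuming functionally independent eigenvalues.

Our main result is that in four dimensions none of these differential conditions is
needed. If the Killing tensor has two distinct double eigenvalues of the right
signs, the torsion can always be solved for, and both anomalies cancel by
themselves. No field equations, isometries or assumptions on the gradients of the
eigenvalues enter. In sect.\ \ref{S2} we compute the bracket of two supercharges.
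In sect.\ \ref{S3} the Killing-Yano equation is derived from the Killing equation
in any dimension, which answers the question of \cite{H2} for squares of two-forms
with distinct eigenvalues. The cancellation of the anomalies and the
four-dimensional duality theorem are proved in sect.\ \ref{S4}. In sect.\ \ref{S5}
we obtain the dual torsion in closed form, and determine when it can be avoided.
Sect.\ \ref{S6} treats Kerr-Newman and Taub-NUT. Finally, sect.\ \ref{S7} shows by
examples that the four-dimensional statements do not extend to six dimensions.
The theorems are local, and concern the class of spinning particle models used in
\cite{RvH}.

\section{Supercharges and Dirac operators}\label{S2}

Let $e_a = e_a^{\;\mu}\pl_\mu$ be a vielbein for the metric $g$, with constant
$\eta_{ab} = g(e_a,e_b)$. A torsion three-form $T$ defines the connection
$\nabla^T_X Y = \nabla_X Y + \frac12 T(X,Y)$, where $g(T(X,Y),Z) = T(X,Y,Z)$.
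Specifying $T$ is equivalent to specifying the completely anti-symmetric quantity
\begin{equation}
C_{abc} = \tfrac12\left(T_{abc} + c_{abc} + c_{bca} + c_{cab}\right),
\qquad c_{abc} = g([e_a,e_b],e_c).
\label{C}
\end{equation}
The basic brackets are $\{x^\mu,p_\nu\} = \delta^\mu_\nu$ and
$\{\psi^a,\psi^b\} = -i\eta^{ab}$. In an electro-magnetic field $F = dA$ the
supercharge of \cite{RvH} is
\begin{equation}
Q = \psi^a P_a + \frac{i}{6}\, C_{abc}\,\psi^a\psi^b\psi^c,
\qquad P_a = e_a^{\;\mu}(p_\mu - A_\mu).
\label{Q}
\end{equation}
With $\gamma^a\gamma^b + \gamma^b\gamma^a = 2\eta^{ab}$, the corresponding Dirac
operator is
\begin{equation}
D = \gamma^a L_{e_a} - \frac{1}{12}\, C_{abc}\gamma^{abc},
\qquad L_X = X^\mu(\pl_\mu - iA_\mu) + \tfrac12\,\pl_\mu X^\mu .
\label{D}
\end{equation}
It acts on spinor densities of weight $\frac12$, so that operators belonging to
different metrics act on the same space. Conjugation by $|\det g|^{1/4}$ brings it
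to the usual form $\gamma^a\nabla_a - \frac{1}{24}T_{abc}\gamma^{abc}$.

A second vielbein $\te_a = f e_a$, with metric $\tg$ and torsion $\tT$, defines
$\tC$, $\tP_a$, $\tQ$ and $\tD$ in the same way, with the same $\eta_{ab}$ and
$A_\mu$. The bosonic hamiltonians are $H = \frac12 P^aP_a$ and
$\tH = \frac12\tP^a\tP_a$, and the two geometries are dual if $\{H,\tH\} = 0$. For
$A = 0$ this says that $K^{\mu\nu} = \tg^{\mu\nu}$ is a Killing tensor of $g$. We
say that a dual pair {\em extends to dual spinning spaces} if the vielbeine and
torsions can be chosen such that $\{Q,\tQ\} = 0$.

The $\psi$-independent part of $\{Q,\tQ\}$ is $-iP^a\tP_a = -i\,g(P,fP)$, where
$P = P^ae_a$. Hence $f$ must be anti-symmetric, and as a linear map
\begin{equation}
K = -f^2 .
\label{root}
\end{equation}
From now on $f$ is assumed to be anti-symmetric. If it is not invertible there is no
dual metric, but $\tQ$ and $\tD$ are still defined for any three-form $\tC$. We
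regard all objects with Lorentz indices as multilinear forms, as in
$C(X,Y,Z) = C_{abc}X^aY^bZ^c$ for $X = X^ae_a$, and introduce
\begin{align}
w_{abc} &= g\left([e_a,\te_b] - [e_b,\te_a],\, e_c\right), \qquad
B_{ab} = F(e_a,\te_b) - F(e_b,\te_a), \label{w}\\
W(X,Y,Z) &= w(X,Y,Z) - \tC(X,Y,Z) + C(X,Y,fZ), \label{W}\\
\Omega_{abcd} &= e_{[a}(\tC_{bcd]}) + \te_{[a}(C_{bcd]})
 - \tfrac32\, C_{[ab}{}^{e}\,\tC_{cd]e}. \label{Om}
\end{align}
Square brackets on indices denote anti-symmetrization with weight one. Since
$\{P_a,\tP_b\} - \{P_b,\tP_a\} = -w_{abc}P^c + B_{ab}$, collecting the powers of
$\psi$ gives
\begin{equation}
\{Q,\tQ\} = -\frac12\,\psi^a\psi^b\left(W_{abc}P^c - B_{ab}\right)
 - \frac{i}{6}\,\Omega_{abcd}\,\psi^a\psi^b\psi^c\psi^d .
\label{QQ}
\end{equation}
For the operators we use $\gamma^a\gamma^{bcd} = \gamma^{abcd} +
3\eta^{a[b}\gamma^{cd]}$ and $L_Xh + hL_X = 2L_{hX}$, and the fact that the
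anti-commutator of two three-forms in the Clifford algebra has parts of rank four
and zero only. The result is
\begin{equation}
D\tD + \tD D = \frac12\,\gamma^{ab}\left(L_{W_{ab}{}^ce_c} - iB_{ab}\right)
 - \frac{1}{12}\,\Omega_{abcd}\gamma^{abcd} + u .
\label{DD}
\end{equation}
Here $u$ consists of a multiple of $C^{abc}\tC_{abc}$ and of
$\eta^{ab}(L_{e_a}L_{\te_b} + L_{\te_b}L_{e_a})$. The anti-symmetry of $f$ removes
from the last operator both the second derivatives and the dependence on $A_\mu$.
What remains is real and formally symmetric, and so has no first derivatives either.
Thus $u$ is a function. When $W = 0$, the quantities $\Omega$ and $u$ are, up to
normalization, the classical and quantum anomalies of \cite{DPS,H1}.

The condition $W = 0$ is the Killing-Yano equation. To see this, put
\[
\phi(X,Y,Z) = g((\nabla^T_Xf)Y,Z), \qquad
\omega_{abc} = g(\nabla^T_{e_a}e_b,e_c),
\]
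and insert $[X,Y] = \nabla^T_XY - \nabla^T_YX - T(X,Y)$ in eqs.(\ref{C}) and
(\ref{w}). One finds
\begin{equation}
W(X,Y,Z) = \phi(X,Y,Z) - \phi(Y,X,Z)
 + \sum_{\rm cyclic}(\omega - T)(fX,Y,Z) - \tC(X,Y,Z).
\label{KY}
\end{equation}
The cyclic sum is a three-form. Therefore $W = 0$ can be solved for $\tC$ precisely
if $s(X,Y,Z) = \phi(X,Y,Z) - \phi(Y,X,Z)$ is a three-form. As
$2\phi(X,Y,Z) = s(X,Y,Z) - s(Y,Z,X) + s(Z,X,Y)$, this holds precisely if $\phi$ is
a three-form, that is, if $f$ is a Killing-Yano tensor with torsion $T$.

\section{Square roots of Killing tensors}\label{S3}

In \cite{RvH} the equation $W = 0$ is a differential condition on $f$ in a given
background. We read it instead as a linear algebraic equation for $C$ and $\tC$,
and show that its solvability condition is the Killing equation.

From $P^a\tP_a = 0$ it follows that $P^a\{P_b,\tP_a\} = -\tP^a\{P_b,P_a\}$, and
hence $P^a\tP^b\{P_b,\tP_a\} = 0$. This term may therefore be subtracted from
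$\{H,\tH\} = P^a\tP^b\{P_a,\tP_b\}$. Using $\tP^ae_a = -fP$ we obtain
\begin{equation}
\{H,\tH\} = w(P,fP,P) - B(P,fP).
\label{HH}
\end{equation}
The two terms have different degrees in $P$ and must vanish separately. The
vanishing of the first one is the Killing equation for $K$.

Now fix a point, with tangent space $V$ of dimension $d$, and consider the maps
\begin{equation}
\Lambda^3V^* \oplus \Lambda^3V^* \;\stackrel{\iota}{\longrightarrow}\;
\Lambda^2V^*\otimes V^* \;\stackrel{\sigma}{\longrightarrow}\; S^3V^*,
\label{seq}
\end{equation}
\[
\iota(C,\tC)(X,Y,Z) = \tC(X,Y,Z) - C(X,Y,fZ), \qquad
\sigma(w)(P) = w(P,fP,P).
\]
The Killing-Yano equation is $w = \iota(C,\tC)$, and the Killing equation is
$\sigma(w) = 0$. Clearly $\sigma\iota = 0$. We call $f$ {\em cyclic} if there is a
vector $v$ such that $v, fv, \ldots, f^{d-1}v$ is a basis. This is the case
whenever the complex eigenvalues of $f$ are distinct. We claim that for cyclic $f$
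the map $\iota$ is injective and its image is the whole kernel of $\sigma$. The
second assertion is an instance of the division lemma of de Rham and Saito
\cite{Sai}, but a direct proof is short.

If $\iota(C,\tC) = 0$, then $C(X,Y,fZ)$ is completely anti-symmetric, so $f$ can be
moved from any argument of $C$ to any other. Then
\[
C(f^iv,f^jv,Z) = C(v,v,f^{i+j}Z) = 0,
\]
so that $C = 0$ and $\tC = 0$. The image of $\iota$ thus has dimension
$2\binom{d}{3}$.

Next define the linear forms $\xi_k(P) = g(v,f^kP)$ for all $k \geq 0$. They span
$V^*$, and
\[
\sigma\left((\xi_i\wedge\xi_j)\otimes\xi_k\right)
 = (\xi_i\xi_{j+1} - \xi_{i+1}\xi_j)\,\xi_k .
\]
Modulo the image of $\sigma$, every monomial $\xi_i\xi_j\xi_k$ is therefore equal to
$\xi_0^2\,\xi_{i+j+k}$. Such polynomials lie in the $d$-dimensional space
$\xi_0^2V^*$, and it follows that
\begin{equation}
\dim\ker\sigma \;\leq\; d\binom{d}{2} - \binom{d+2}{3} + d \;=\; 2\binom{d}{3}.
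\end{equation}
This proves the claim. Because $\iota$ is an injective map of vector bundles, the
solution $(C,\tC)$ is smooth.

The electro-magnetic condition is handled in the same way. If $B(P,fP) = 0$ for all
$P$, then $B(X,fY) = B(fX,Y)$. So $B(f^iv,f^jv) = B(v,f^{i+j}v)$ is both symmetric
and anti-symmetric in $i$ and $j$, and $B = 0$. We have established the following.

\result{1}{Let $f$ be an anti-symmetric tensor field which is cyclic at every point,
in any dimension and signature. Then $f$ is a Killing-Yano tensor for some torsion
if and only if $K = -f^2$ is a Killing tensor, and this torsion is unique. If
$\{H,\tH\} = 0$ in an electro-magnetic field, then also $B = 0$, and the only
remaining condition for $\{Q,\tQ\} = 0$ is $\Omega = 0$.}

It is useful to have the solution explicitly, and at the same time to allow for
repeated eigenvalues. Let $f$ be invertible and diagonalizable over the complex
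numbers, with constant multiplicities. Its eigenspaces $V_\lb$ are null, and $g$
pairs $V_\lb$ with $V_{-\lb}$. In a complex vielbein with $fe_a = \lb_ae_a$ the
equation $W = 0$ reads, without summation,
\begin{equation}
w_{abc} \equiv (\lb_a+\lb_b)\,c_{abc} + e_a(\lb_b)\,\eta_{bc} - e_b(\lb_a)\,\eta_{ac}
 = \tC_{abc} - \lb_c\,C_{abc},
\label{E}
\end{equation}
and the Killing equation is
\begin{equation}
(\lb_b-\lb_a)\,w_{abc} + (\lb_c-\lb_b)\,w_{bca} + (\lb_a-\lb_c)\,w_{cab} = 0.
\label{Kil}
\end{equation}
For three different indices, eq.(\ref{E}) and its cyclic permutations are three
equations for the two unknowns $C_{abc}$ and $\tC_{abc}$. Unless
$\lb_a = \lb_b = \lb_c$ they have rank two, and (\ref{Kil}) is their consistency
condition. For a repeated index eq.(\ref{E}) requires $w_{aba} = 0$, which follows
from (\ref{Kil}) unless $\lb_a = \lb_b$. There remain the components within one
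$V_\lb$. For these $w_{abc} = 2\lb c_{abc}$, and a solution exists precisely if
$c_{abc}$ is completely anti-symmetric. A real solution is obtained by taking real
parts.

Thus such an $f$ is a Killing-Yano tensor for some torsion if and only if $K$ is a
Killing tensor and
\begin{equation}
g([X,Y],Y) = 0 \quad\mbox{for all sections $X,Y$ of each $V_\lb$.}
\label{G1}
\end{equation}
For $K = g$ this is the complete anti-symmetry of the Nijenhuis tensor, familiar
from \cite{FI}. It fails for a non-integrable almost hermitian structure in four
dimensions, so the assumption of cyclicity in theorem 1 cannot simply be dropped.

When the eigenvalues are distinct they come in pairs $\lb_{\bar a} = -\lb_a$, and we
normalize $\eta_{a\bar a} = 1$. For $c \neq a,\bar a$ the three equations (\ref{E})
give
\begin{equation}
C_{a\bar ac} = c_{ca\bar a} + \frac{e_c(\lb_a)}{\lb_c+\lb_a}
 = c_{\bar aca} + \frac{e_c(\lb_a)}{\lb_c-\lb_a},
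\qquad \tC_{a\bar ac} = \lb_c\,C_{a\bar ac}.
\label{Csol}
\end{equation}
Adding the two expressions for $C$ and using eq.(\ref{C}) yields the torsion. If
$X,Y$ are sections of the eigenplane of $K$ with eigenvalue $k_1 = -\lb_a^2$, and
$Z$ lies in the eigenplane with eigenvalue $k_2 = -\lb_c^2$, then
\begin{equation}
T(X,Y,Z) = -\,g([X,Y],Z) + \frac{g(fX,Y)\; dk_1(fZ)}{k_1\,(k_1-k_2)} .
\label{T4}
\end{equation}
In four dimensions this formula, together with the one obtained by interchanging
the planes, gives all components of $T$.

\section{Dual spinning spaces in four dimensions}\label{S4}

We now show that for $d = 4$ the Killing-Yano equation implies $\Omega = 0$ and
$u = 0$. The idea is to regard the sum and the difference of $D$ and $\tD$ as Dirac
operators of one and the same auxiliary metric.

Let $g$ be Euclidean or Lorentzian, and let $W = 0$. In the Lorentzian case we
assume that $f$ is not null, meaning that $f_{\mu\nu}f^{\mu\nu}$ and
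$f_{\mu\nu}{*f}^{\mu\nu}$ do not both vanish. At a given point $x$ we can then
arrange, by a constant rotation of an orthonormal vielbein, that $f$ preserves the
planes spanned by $(e_0,e_1)$ and $(e_2,e_3)$. As $\Omega$ and $u$ do not depend on
$A_\mu$, we may set $A_\mu = 0$.

Take a small constant $t \neq 0$, and define near $x$
\begin{equation}
D_\pm = D \pm t\tD, \qquad e^\pm_a = (1 \pm tf)\,e_a, \qquad C^\pm = C \pm t\tC .
\end{equation}
Because $f$ is anti-symmetric, $e^+_a$ and $e^-_a$ are vielbeine for the same
metric $G$, with
\[
G^{\mu\nu} = g^{\mu\nu} + t^2K^{\mu\nu}.
\]
The operators $D_\pm$ are of the form (\ref{D}). They are therefore Dirac operators
of $G$, with torsions $T^\pm$ determined from $e_a^\pm$ and $C^\pm$ by eq.(\ref{C}).
Let $\nabla^\pm$ be the corresponding connections. After conjugation by
$|\det G|^{1/4}$, Bismut's form of the Lichnerowicz formula \cite{Bis} reads in our
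conventions
\begin{equation}
D_\pm^2 = G^{\mu\nu}\nabla^\pm_\mu\nabla^\pm_\nu - \frac14 R_G
 - \frac{1}{96}\,(dT^\pm)_{abcd}\,\gamma^{abcd}
 + \frac{1}{48}\,T^\pm_{abc}T^{\pm\,abc}.
\label{Lich}
\end{equation}
It is a local identity, valid in any signature. The components of $T^\pm$ and
$dT^\pm$ refer to the vielbein $e^\pm_a$.

By eq.(\ref{DD}), $D_+^2 - D_-^2 = 2t(D\tD + \tD D)$ contains no derivatives. On the
other hand, the coefficient of $\pl_\nu$ in this difference is
$-\frac12G^{\mu\nu}(\omega^+_{\mu ab} - \omega^-_{\mu ab})\gamma^{ab}$, where
$\omega^\pm$ is the spin connection of $\nabla^\pm$ in the vielbein $e^\pm_a$. Hence
\begin{equation}
\omega^+_{\mu ab} = \omega^-_{\mu ab}
\label{same}
\end{equation}
in a neighbourhood of $x$. The two Laplacians in (\ref{Lich}) then coincide, and
the remaining terms give
\begin{equation}
16\,t\;\Omega_{abcd} = (dT^+)_{abcd} - (dT^-)_{abcd}, \qquad
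96\,t\,u = T^+_{abc}T^{+\,abc} - T^-_{abc}T^{-\,abc}.
\label{anom}
\end{equation}

Eq.(\ref{same}) also implies that the two curvature forms agree. With
$R(X,Y,Z,U) = G(R(X,Y)Z,U)$ this means that for all $X,Y$
\begin{equation}
R^+(X,Y,e^+_a,e^+_b) = R^-(X,Y,e^-_a,e^-_b).
\label{curv}
\end{equation}
Moreover, $f$ is traceless on each of its two invariant planes, so the determinants
of $1+tf$ and $1-tf$ on such a plane are equal. At $x$ we therefore have
\begin{equation}
e^+_0\wedge e^+_1 = e^-_0\wedge e^-_1, \qquad
e^+_2\wedge e^+_3 = e^-_2\wedge e^-_3 .
\label{biv}
\end{equation}
It follows from (\ref{curv}) and (\ref{biv}) that the components $R^\pm_{0123}$,
$R^\pm_{2301}$, $R^\pm_{0101}$ and $R^\pm_{2323}$ are the same for both signs. By
(\ref{biv}) this is also true of the corresponding components of the Riemann
tensor $R^G$.

The curvature of a connection with torsion three-form $T$ is
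\begin{align*}
R(X,Y,Z,U) = {}& R^G(X,Y,Z,U) + \tfrac12(\nabla^G_XT)(Y,Z,U)
 - \tfrac12(\nabla^G_YT)(X,Z,U)\\
& + \tfrac14\,q(X,Y,Z,U),
\end{align*}
with $q(X,Y,Z,U) = G(T(X,Z),T(Y,U)) - G(T(Y,Z),T(X,U))$. Symmetrizing over the two
pairs of arguments gives
\begin{equation}
R_{abcd} + R_{cdab} = 2R^G_{abcd} + \tfrac12\,(dT)_{abcd} + \tfrac12\,q_{abcd}.
\label{pair}
\end{equation}
We apply this identity to both $T^+$ and $T^-$.

First take $abcd = 0123$. The vector $T(e_0,e_2)$ lies in the span of $e_1,e_3$,
while $T(e_1,e_3)$ lies in the span of $e_0,e_2$, so they are orthogonal. The same
holds for $T(e_1,e_2)$ and $T(e_0,e_3)$. Thus $q_{0123} = 0$, and (\ref{pair}) gives
$(dT^+)_{0123} = (dT^-)_{0123}$. By eq.(\ref{anom}), $\Omega = 0$.

Next take $abcd = 0101$ and $2323$. Now the term $dT$ is absent, and (\ref{pair})
shows that $q_{0101} = T_{01c}T_{01}{}^c$ and $q_{2323} = T_{23c}T_{23}{}^c$ are the
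same for both signs. Every set of three different indices contains exactly one of
the pairs $01$ and $23$, so that
\[
T_{abc}T^{abc} = 6\left(\eta^{00}\eta^{11}\,q_{0101}
 + \eta^{22}\eta^{33}\,q_{2323}\right).
\]
By eq.(\ref{anom}), $u = 0$. Since $x$ was arbitrary, we have proved

\result{2}{In four dimensions the classical and quantum anomalies vanish for every
Killing-Yano tensor with torsion in Euclidean signature, and for every non-null one
in Lorentzian signature. If in addition $B = 0$, then $\{Q,\tQ\} = 0$ and
$D\tD + \tD D = 0$.}

It remains to combine this with theorem 1. In Lorentzian signature an invertible
anti-symmetric $f$ has the normal form
\begin{equation}
fe_0 = \alpha e_1, \quad fe_1 = \alpha e_0, \quad
fe_2 = \beta e_3, \quad fe_3 = -\beta e_2, \qquad \alpha\beta \neq 0 .
\label{nf}
\end{equation}
Its eigenvalues $\pm\alpha,\pm i\beta$ are automatically distinct, and $K$ has the
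double eigenvalues $-\alpha^2$ and $\beta^2$. In Euclidean signature $K$ has two
positive double eigenvalues, and $f$ is cyclic wherever these differ. Conversely, a
tensor $K$ of either form has exactly four anti-symmetric roots (\ref{root}), one
for each choice of orientation of its two eigenplanes. We arrive at the duality
theorem in the following form.

\result{3}{Let $g$ and $\tg$ be dual metrics in four dimensions, possibly with an
electro-magnetic field for which $\{H,\tH\} = 0$. Let $g$ be Lorentzian, or let it
be Euclidean with $K$ nowhere proportional to $g$. The pair extends locally to dual
spinning spaces if and only if the tangent space is the orthogonal sum of two
eigenplanes of $K$, with a positive eigenvalue on each space-like plane and a
negative one on a Lorentzian plane. There are then exactly two extensions, up to
local Lorentz transformations and the sign of $\tQ$. Their torsion is given by
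eq.(\ref{T4}), and their Dirac operators anti-commute.}

The signs of the eigenvalues are no real restriction, since locally they can be
adjusted by replacing $K$ with $\pm K + \mbox{const.}\times g$. Hence every Killing
tensor of Segre type $[(1,1)(11)]$, a class studied in \cite{HM}, gives rise to a
one-parameter family of dual spinning spaces. The additional differential
conditions of the torsion-free theory \cite{Col,FS} amount to the requirement that
the right-hand side of (\ref{T4}) vanishes.

\section{The dual torsion}\label{S5}

In \cite{RvH} the dual of a torsion-free space was found to have torsion in
general. We can now say exactly when it does. Let $f$ be an invertible Killing-Yano
tensor with torsion $T$, diagonalizable at the point considered. Choose a vielbein
such that $\omega_{abc} = 0$ and $fe_a = \lb_ae_a$ at this point. For given
$a,b,c$, let $s_1,s_2,s_3$ be the elementary symmetric polynomials in
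$\lb_a,\lb_b,\lb_c$. Eq.(\ref{KY}) gives
\[
\tC_{abc} = 2\phi_{abc} - s_1T_{abc}.
\]
From $[fe_a,fe_b] = (\nabla^T_{fe_a}f)e_b - (\nabla^T_{fe_b}f)e_a - T(fe_a,fe_b)$ we
obtain
\[
\tilde c_{abc} = g\left(f^{-1}[fe_a,fe_b],e_c\right)
 = -\frac{(\lb_a+\lb_b)\,\phi_{abc} - \lb_a\lb_b\,T_{abc}}{\lb_c}.
\]
We insert these in the dual version of (\ref{C}), and use
$\sum_{\rm cyclic}(\lb_a+\lb_b)/\lb_c = s_1s_2/s_3 - 3$ and
$\sum_{\rm cyclic}\lb_a\lb_b/\lb_c = s_2^2/s_3 - 2s_1$. The result is
\begin{equation}
\tT(\te_a,\te_b,\te_c) = \frac{s_1s_2+s_3}{s_3}\,\phi_{abc}
 - \frac{s_2^2}{s_3}\,T_{abc}.
\label{dualT}
\end{equation}
If two of the three eigenvalues are opposite, then $s_1s_2 = s_3$. In four
dimensions this is so for any three vectors of an eigenbasis, and for $T = 0$ the
dual torsion has the components $2\phi_{abc}$. We conclude:

\result{4}{The dual of a torsion-free spinning space with diagonalizable $f$ is
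torsion-free if and only if $(s_1s_2+s_3)\,\phi_{abc} = 0$ for all $a,b,c$. In four
dimensions, with Euclidean or Lorentzian signature, this happens only if $f$ is
covariantly constant.}

\section{Kerr-Newman and Taub-NUT}\label{S6}

Theorem 3 gives new dual spinning spaces even for the two geometries considered in
\cite{RvH}.
\medskip

\noindent
{\em Kerr-Newman.} With $\rho^2 = r^2 + a^2\cos^2\theta$ and $\Delta(r)$ the usual
horizon polynomial, we use the vielbein
\begin{align*}
e_0 &= -\frac{(r^2+a^2)\,\pl_t + a\,\pl_\varphi}{\rho\sqrt\Delta}, &
e_1 &= \frac{\sqrt\Delta}{\rho}\,\pl_r, \\
e_2 &= \frac1\rho\,\pl_\theta, &
e_3 &= \frac{a\sin^2\theta\,\pl_t + \pl_\varphi}{\rho\sin\theta}.
\end{align*}
Carter's Killing tensor $K$ has the eigenvalues $-a^2\cos^2\theta$ and $r^2$ on the
planes $(01)$ and $(23)$. The dual metric of \cite{RvH} is therefore singular on
the equatorial plane, and does not exist for $a = 0$. Consider instead
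$K - \kappa^2g$, with a constant $\kappa > 0$ smaller than the outer horizon radius.
It has the square root (\ref{nf}) with
\begin{equation}
\alpha = \sqrt{a^2\cos^2\theta + \kappa^2}, \qquad \beta = \sqrt{r^2 - \kappa^2}.
\end{equation}
The Maxwell field has only the components $F_{01}$ and $F_{23}$, so $B = 0$. The
commutators needed in eq.(\ref{T4}) are
\[
c_{013} = -\frac{2ar\sin\theta}{\rho^3}, \qquad
c_{230} = \frac{2a\sqrt\Delta\cos\theta}{\rho^3}, \qquad c_{012} = c_{231} = 0,
\]
and the non-vanishing components of the torsion are
\begin{equation}
T_{013} = \frac{2a\sin\theta}{\alpha\rho^3}\,N, \qquad
T_{023} = \frac{2\sqrt\Delta}{\beta\rho^3}\,N, \qquad
N = r\alpha - a\beta\cos\theta .
\end{equation}
This structure is a Lorentzian member of the type A family of \cite{H3}. By theorem
3 it is free of anomalies, and defines a dual spinning space with line element
\begin{equation}
d\tilde s^2 = \frac{(e^0)^2 - (e^1)^2}{a^2\cos^2\theta + \kappa^2}
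 + \frac{(e^2)^2 + (e^3)^2}{r^2 - \kappa^2},
\end{equation}
where $e^a$ is the coframe of the original metric. The tensor $f$ is smooth and
invertible for all $r > \kappa$. Hence the dual metric and both torsions are
regular on the whole exterior, including the equatorial plane. The construction
applies to the Schwarzschild and Reissner-Nordstr\"om metrics as well. For
$\kappa = 0$ and $\alpha = a\cos\theta$ one has $N = 0$, and recovers the
torsion-free Killing-Yano tensor used in \cite{RvH}.
\medskip

\noindent
{\em Taub-NUT.} Let $m > 0$ and $U = 1 + 2m/r$, and take the coframe
\[
e^0 = \sqrt U\,dr, \quad e^1 = r\sqrt U\,d\theta, \quad
e^2 = r\sqrt U\sin\theta\,d\varphi, \quad
e^3 = \frac{2m}{\sqrt U}\,(d\chi + \cos\theta\,d\varphi).
\]
The third Runge-Lenz tensor of \cite{RvH} becomes
\begin{equation}
K_{(3)} = -\frac{r\cos\theta}{m}\,g + \frac{r+2m}{m}\,S,
\end{equation}
\[
S = \cos\theta\left[(e^0)^2 - (e^1)^2 - (e^2)^2 + (e^3)^2\right]
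 - 2\sin\theta\left[e^0e^1 - e^2e^3\right].
\]
As a linear map $S$ is traceless and $S^2 = 1$. So $K_{(3)}$ has two double
eigenvalues, which never coincide:
\begin{equation}
k_\pm = \frac{\pm(r+2m) - r\cos\theta}{m}.
\end{equation}
The only obstacle to a spinning dual of $K_{(3)}$ is thus that $k_-$ is negative.
For a constant $\nu > 2$ the Killing tensor $K_{(3)} + \nu g$ is positive in the
region
\[
r\,(1+\cos\theta) < (\nu-2)\,m ,
\]
and by theorem 3 it defines dual spinning spaces there, with anti-commuting Dirac
operators. These regions exhaust Taub-NUT as $\nu \to \infty$. The other two
Runge-Lenz tensors follow by rotation.

\section{Examples in six dimensions}\label{S7}

An invertible $f$ exists only in even dimensions, so $d = 6$ is the next case. We
show that the four-dimensional conclusions of theorems 2, 3 and 4 all fail there.
\medskip

\noindent
{\em A dual pair without spinning extension.} On the region $x_1,x_2 > 0$ take
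\begin{equation}
ds^2 = dx_1^2 + dy_1^2 + dx_2^2 + dy_2^2 + \frac{dx_3^2 + dy_3^2}{x_1+x_2}.
\end{equation}
With $h_j = \frac12(p_{x_j}^2 + p_{y_j}^2)$, the functions $I_1 = h_1 + x_1h_3$ and
$I_2 = h_2 + x_2h_3$ commute, and $H = I_1 + I_2$. Hence $\tH = I_1 + 4I_2$ defines
a dual metric. On the three co-ordinate planes $K$ has the distinct positive double
eigenvalues
\[
1, \qquad 4, \qquad k = \frac{x_1+4x_2}{x_1+x_2}.
\]
Any root $f$ commutes with $K$, so it is diagonal in the vielbein
\[
e_j = \frac{\pl_{x_j} - i\pl_{y_j}}{\sqrt2} \quad (j=1,2), \qquad
e_3 = \sqrt{x_1+x_2}\;\frac{\pl_{x_3} - i\pl_{y_3}}{\sqrt2},
\]
completed by the complex conjugates. Its eigenvalues are $\lb_j = i\mu_j$, with
$\mu_1 = \pm1$, $\mu_2 = \pm2$ and $\mu_3 = \pm\sqrt k$. By theorem 1, for each
choice of signs there is exactly one solution of $W = 0$. By eqs.(\ref{E}) and
(\ref{Csol}) its only non-vanishing components are
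\[
C_{a3\bar3} = e_a\ln\left[\sqrt{x_1+x_2}\,(\lb_a+\lb_3)\right], \qquad
\tC_{a3\bar3} = \lb_aC_{a3\bar3}, \qquad a = 1,\bar1,2,\bar2 .
\]
The quadratic terms in $\Omega_{123\bar3}$ are symmetric under the interchange of
$3$ and $\bar3$, and drop out of (\ref{Om}). The derivative terms give
\begin{equation}
\Omega_{123\bar3} = \frac{i}{8}\,(\mu_1+\mu_2)\,\pl_{x_1}\pl_{x_2}\Phi, \qquad
\Phi = \ln\left|\frac{\mu_3+\mu_2}{\mu_3+\mu_1}\right| .
\end{equation}
The function $\Phi$ depends only on
$\tau = \ln(x_1/x_2) = \ln[(4-\mu_3^2)/(\mu_3^2-1)]$, and
\[
\pl_{x_1}\pl_{x_2}\Phi = -\frac{1}{x_1x_2}\frac{d^2\Phi}{d\tau^2}, \qquad
\frac{d\Phi}{d\tau} = \frac{(\mu_1-\mu_2)(\mu_3-\mu_1)(\mu_3-\mu_2)}{6\mu_3}.
\]
The last expression is not constant on any interval. So, whatever the signs,
$\Omega$ does not vanish on any open set. This dual pair has no extension to dual
spinning spaces, for any torsion or electro-magnetic field, although all its roots
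$f$ are Killing-Yano tensors with torsion.

Taking the product with flat planes, on which $K$ has the constant eigenvalues
$5,6,\ldots$, leaves the computation unchanged. This gives a counter-example in
every even dimension $d \geq 6$. In these dimensions the condition $\Omega = 0$ of
theorem 1 is a genuine differential equation for $g$ and $K$, and we do not
classify its solutions here.
\medskip

\noindent
{\em Duality without torsion.} Invariant Killing-Yano tensors on homogeneous spaces
have been studied in \cite{DH}. We use the flag manifold $SU(3)/U(1)^2$. Its
complexified tangent space is spanned by the elementary matrices $E_1 = E_{12}$,
$E_2 = E_{23}$, $E_3 = E_{31}$ and their transposes $E_{\bar j}$. An invariant
metric and an invariant anti-symmetric tensor are given by
\[
g(E_j,E_{\bar j}) = -n_j, \qquad fE_j = i\mu_jE_j, \qquad
fE_{\bar j} = -i\mu_jE_{\bar j},
\]
with $n_j > 0$ and $\mu_j$ real. Take $T = 0$. Invariance under $U(1)^2$ allows
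only those components of $\phi$ whose indices are a permutation of $123$ or of
$\bar1\bar2\bar3$. From $g([E_1,E_2],E_3) = -n_3$ and its cyclic permutations, the
Koszul formula gives
\[
\phi_{123} = -\frac i2\,(\mu_2+\mu_3)(n_2+n_3-n_1),
\]
and cyclically. For the choice
\begin{equation}
n_j = (\mu_1+\mu_2+\mu_3)^2 - \mu_j^2
\end{equation}
all three cyclic components equal $-i(\mu_1+\mu_2)(\mu_2+\mu_3)(\mu_3+\mu_1)$. Then
$f$ is a torsion-free Killing-Yano tensor, and $\{Q,\tQ\} = 0$ by \cite{GRvH}.

Now put $\mu_1 = \mu_2 = 1$ and $\mu_3 = \mu$. The condition $s_1s_2+s_3 = 0$ of
theorem 4 becomes $\mu^2 + 3\mu + 1 = 0$. For the root $\mu = (\sqrt5-3)/2$, the
coefficients $n_1 = n_2 = (1+\mu)(3+\mu)$ and $n_3 = 4(1+\mu)$ are positive, and
$\phi \neq 0$. The dual metric has the coefficients $\tilde n_j = n_j/\mu_j^2$, so
that
\begin{equation}
\frac{n_3}{n_1} = 6 - 2\sqrt5, \qquad \frac{\tilde n_3}{\tilde n_1} = 6 + 2\sqrt5 .
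\end{equation}
These two metrics define a compact pair of dual spinning spaces in which neither
member has torsion, although the Killing-Yano tensor is not covariantly constant.

\end{document}
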